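\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumC}{Assumption C}
\newtheorem*{assumT}{Assumption T}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}

\title{Auction design with ambiguity and endogenous allocation:\\ Win-lose payments are optimal, standard auctions are not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces maxmin bidders and is restricted in how she may treat losers. Baik and Hwang (2021) show that win-lose dependent transfers are optimal for a fixed monotone allocation rule without sure winners. We extend their theorem to the joint choice of allocation and transfers among all deterministic mechanisms, with heterogeneous bidders and nonlinear restrictions on payments. When losers cannot be paid and bidders share a log-concave type density, revenue is strictly concave in the distribution of winning probabilities, whatever the divergence defining the priors. This characterizes the best symmetric mechanism, which we compute for total variation. For every non-degenerate $\phi$-divergence or contamination model, neither the first-price nor the all-pay auction is optimal in its class, with any reserve price. Under a $\phi$-divergence, the first-price auction can earn an arbitrarily small share of the optimal revenue.
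\end{abstract}

\section{Introduction}

When bidders maximize worst-case expected utility over a set of priors \citep{GS}, an unrestricted seller insures them fully, and this requires paying the losers \citep{BOP}. \citet{BH} ask what she should do when such payments are restricted. Their main theorem fixes the allocation rule and shows that she can use \emph{win-lose dependent} transfers, which depend on the competitors' reports only through whether the bidder wins. For the efficient allocation, it follows that the first-price auction is best if losers cannot be paid (the \emph{no premium} class), and the all-pay auction is best if winning cannot cost more than losing (the \emph{winner-favored} class).

That theorem covers deterministic allocation rules under which the worst-case winning probability is monotone and no type below the highest wins for sure. Incentive compatibility implies neither property. Baik and Hwang optimize over these rules for one set of priors, the contamination model. They recover the two standard auctions, and suggest that fixing the allocation may be inessential. This leaves two questions. Do win-lose dependent transfers remain optimal when the seller chooses the allocation freely? And do the standard auctions?

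Our first contribution answers the first question positively (Theorem \ref{thm:main}). Every feasible deterministic mechanism is weakly outperformed by a monotone win-lose dependent mechanism in the same class, whose transfers we give explicitly. Bidders may differ in their type distributions and priors, and the restriction on payments may be nonlinear. We also find the seller's value when she can use lotteries: they add nothing if payments are unrestricted, and otherwise they allow her to evade the restriction entirely.

The proof sorts each bidder's winning probabilities into increasing order. Sorting raises surplus and lowers worst-case rents. Under a restriction on payments, however, the seller also compensates bidders for the ambiguity she cannot insure, and this cost need not have the complementarity on which rearrangement inequalities rely. We use instead the fact that, at given rents, the set of types who can be fully insured does not depend on their winning probabilities.

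Our second contribution concerns the best symmetric allocation. In the no premium class, revenue is not additively separable across types. We show that it is strictly concave in the \emph{distribution} of the winning probability whenever the type density is log-concave (Theorem \ref{thm:concave}). The optimum is therefore unique and characterized by a first-order condition. For total variation, it is a first-price auction in which an interval of types is pooled (Corollary \ref{cor:tv}). In the winner-favored class, the all-pay auction is the best symmetric mechanism for every $\phi$-divergence and regular distribution (Proposition \ref{prop:apa}).

Our third contribution answers the second question negatively (Theorem \ref{thm:fail}). For both families of priors that Baik and Hwang give as examples, and any continuous positive density, both standard auctions are strictly improved by offering one bidder a buy-now option. For the contamination model with a log-concave density, we find the exact optimum, and it contains such an option (Proposition \ref{prop:buynow}).

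Section \ref{sec:model} describes the model and Section \ref{sec:main} the main theorem. Section \ref{sec:sym} treats symmetric mechanisms, and Section \ref{sec:alloc} drops symmetry. Section \ref{sec:disc} reviews earlier work and states what remains open.

\section{Model}\label{sec:model}

\subsection{Agents and preferences}

There is one object and there are $n\ge2$ bidders, with values in $\Theta=[\lo,\hi]$, where $0\le\lo<\hi$. The seller believes that values are independent and that bidder $i$'s value has law $P_i$, with a continuous and strictly increasing distribution function $F_i$. The symbols $\E$ and ``a.e.'' refer to this reference belief. Bidder $i$ has a nonempty set $\Delta_i$ of priors about her competitors' types. She evaluates a bounded payoff $\pi$ by
\[
V_i(\pi):=\inf_{Q\in\Delta_i}\E_Q[\pi].
\]

\begin{assumC}
Every $Q\in\Delta_i$ is absolutely continuous with respect to $P_{-i}$. For every sub-$\sigma$-algebra $\mathcal E$, the measure with density $\E[dQ/dP_{-i}\mid\mathcal E]$ also lies in $\Delta_i$.
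\end{assumC}

In particular $P_{-i}\in\Delta_i$. \citet[proof of Proposition 2]{BH} show that all their divergence neighborhoods satisfy Assumption C, and deduce that
\begin{equation}\label{eq:dil}
V_i(\E[\pi\mid\mathcal E])\ge V_i(\pi).
\end{equation}
Indeed, the $Q$-expectation of $\E[\pi\mid\mathcal E]$ is the expectation of $\pi$ under the coarsened prior.

\begin{lemma}\label{lem:g}
There is a nondecreasing $g_i:[0,1]\to[0,1]$ such that $V_i(\one_E)=g_i(P_{-i}(E))$ for all events $E$. It satisfies $g_i(p)\le p$ and $g_i(1)=1$, and is locally Lipschitz on $[0,1)$. The ratios $g_i(p)/p$ and $(1-g_i(p))/(1-p)$ are nondecreasing. Finally, $V_i(\xi)\ge g_i(\E\xi)$ whenever $0\le\xi\le1$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:model}.
\end{proof}

Since $P_{-i}\in\Delta_i$ and $g_i(p)\le p$, we have
\begin{equation}\label{eq:bet}
V_i(c\one_E)\le c\,g_i(P_{-i}(E))\quad\text{for all }c\in\mathbb R,\quad\text{with equality if }c\ge0.
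\end{equation}
We drop the index $i$ when one bidder is considered, and write $p_0:=\sup\{p:g(p)=0\}$.

\begin{example}\label{ex}
(a) \emph{$\phi$-divergence.} Let $\Delta=\{Q\ll P_{-i}:\E\,\phi(dQ/dP_{-i})\le\eta\}$, where $\eta>0$ and $\phi:[0,\infty)\to\mathbb R$ is continuous and convex with $\phi(1)=0$. By Jensen's inequality, for $0<p<1$,
\[
g(p)=\min\{y\ge0:d(p,y)\le\eta\},\qquad d(p,y):=p\,\phi\Big(\frac yp\Big)+(1-p)\,\phi\Big(\frac{1-y}{1-p}\Big).
\]
As $d$ is jointly convex, $g$ is convex. As $d(p,0)\to0$ when $p\to0$, we have $p_0>0$. For each $C>1$, $d(1-\epsilon,1-C\epsilon)\to0$ when $\epsilon\to0$, so
\begin{equation}\label{eq:steep}
\frac{1-g(p)}{1-p}\to\infty\quad\text{as }p\uparrow1.
\end{equation}
For relative entropy, $g$ is continuous and $p_0=1-e^{-\eta}$. For total variation, $\phi(z)=|z-1|/2$ and $g(p)=(p-\eta)^+$ for $p<1$.

(b) \emph{Contamination.} Let $\Delta=\{Q\ll P_{-i}:dQ/dP_{-i}\ge1-\eta\}$ with $0<\eta<1$. Then $g(p)=(1-\eta)p$ for $p<1$, and \eqref{eq:steep} holds again.
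\end{example}

\subsection{Mechanism design}

As in \citet{BH}, we consider static direct mechanisms $(x,t)$. The allocation rule is measurable with $x_i\ge0$ and $\sum_ix_i\le1$, and the transfers $t_i$ are bounded and measurable. Bidder $i$'s own report is listed first. Write
\begin{align*}
X_i(\theta)&:=\E[x_i(\theta,\cdot)],& X_i^{\min}(\theta)&:=V_i(x_i(\theta,\cdot)),\\
T_i(\theta)&:=\E[t_i(\theta,\cdot)],& U_i(\theta)&:=V_i(\theta x_i(\theta,\cdot)-t_i(\theta,\cdot)).
\end{align*}
The mechanism is \emph{feasible} if $U_i(\theta)\ge0$ and $U_i(\theta)\ge V_i(\theta x_i(z,\cdot)-t_i(z,\cdot))$ for all $i,\theta,z$. It is \emph{deterministic} if $x_i(\theta,\cdot)\in\{0,1\}$ a.e.\ for all $i$ and $\theta$. In that case $X_i^{\min}=g_i\circ X_i$.

\begin{assumT}
Either $\chi\equiv-\infty$, or $\chi:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz with $\chi(0)\le0$. The class $\mathcal T$ consists of the transfers such that, for all $i$, all $\theta<\hi$ and all $\omega,\omega'\in\Theta^{n-1}$,
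\[
x_i(\theta,\omega)=1\text{ and }x_i(\theta,\omega')=0\implies t_i(\theta,\omega')\ge\chi(t_i(\theta,\omega)).
\]
\end{assumT}

Baik and Hwang's classes are $\chi\equiv-\infty$ and $\chi(b)=(\alpha b-K)/\beta$, with $0\le\alpha\le\beta$, $\beta>0$ and $K\ge0$. The no premium class is $\chi\equiv0$, and the winner-favored class is $\chi(b)=b$. A nonlinear example is $\chi(b)=\min\{b,c\}$, under which a loser forfeits her bid up to a cap $c$.

\medskip
\noindent\textbf{Optimal Mechanism Problem.}
\begin{equation}\label{P}
\sup_{(x,t)}\Big\{\sum_i\int T_i\,dP_i:\ (x,t)\text{ is feasible and deterministic},\ t\in\mathcal T\Big\}.\tag{\textbf P}
\end{equation}

\section{Main Result}\label{sec:main}

\subsection{Statement}

A transfer rule is \emph{win-lose dependent} if $t_i(\theta,\cdot)=t_i^w(\theta)x_i(\theta,\cdot)+t_i^l(\theta)(1-x_i(\theta,\cdot))$ and $t_i^w(\theta)-t_i^l(\theta)\le\theta$. Consider a bidder who expects to win with probability $y$ and to pay $s$ on average. The largest gap $t^w-t^l$ that Assumption T permits is
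\[
\bar\delta(y,s):=\sup\{\delta\in\mathbb R:\ s-y\delta\ge\chi(s+(1-y)\delta)\}\in[-\infty,\infty].
\]
With the convention $0\cdot(\pm\infty)=0$, define
\begin{equation}\label{eq:R}
R_i(\theta,p,u):=\theta y-u+(p-y)\min\{\theta,\bar\delta(y,\theta y-u)\},\quad\text{where }y=g_i(p).
\end{equation}
We will see that this bounds what can be collected from a type $\theta$ who wins with probability $p$ and has worst-case utility $u$. Put
\[
u_{X_i}(\theta):=\int_{\lo}^\theta g_i(X_i(z))\,dz,\qquad J_i(X_i):=\int R_i(\theta,X_i(\theta),u_{X_i}(\theta))\,dP_i(\theta).
\]
The \emph{canonical transfers} for $X_i$ are
\begin{equation}\label{eq:can}
t_i^w(\theta)=s+(1-y)\delta,\qquad t_i^l(\theta)=s-y\delta,
\end{equation}
where $y=g_i(X_i(\theta))$, $s=\theta y-u_{X_i}(\theta)$ and $\delta=\min\{\theta,\bar\delta(y,s)\}$.

Let $\mathcal X$ be the set of profiles of nondecreasing functions $X_i:\Theta\to[0,1]$ that agree a.e.\ with the winning probabilities of some, possibly random, allocation rule. This is the usual set of monotone reduced forms, and it depends on neither $\Delta_i$ nor $\chi$. For measurable $X_i$, its \emph{increasing rearrangement} is
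\[
X_i^*(\theta):=\inf\{p\in[0,1]:P_i(X_i\le p)\ge F_i(\theta)\}.
\]
It is nondecreasing and has the same law as $X_i$.

\begin{theorem}\label{thm:main}
Let Assumptions C and T hold, and consider the reduced problem
\begin{equation}\label{R}
\sup\Big\{\sum_iJ_i(X_i):X\in\mathcal X\Big\}.\tag{\textbf R}
\end{equation}

\noindent(i) Each $X\in\mathcal X$ is induced by a deterministic allocation rule. With the canonical transfers, this rule forms a feasible win-lose dependent mechanism with $t\in\mathcal T$ and revenue $\sum_iJ_i(X_i)$.

\noindent(ii) For every feasible deterministic mechanism with $t\in\mathcal T$, we have $X^*\in\mathcal X$, and revenue is at most $\sum_iJ_i(X_i^*)$. Equality requires $X_i^{\min}=g_i\circ X_i^*$ and $U_i=u_{X_i^*}$ a.e.\ for all $i$.

\noindent(iii) Problems \eqref{P} and \eqref{R} have the same value, and every solution of \eqref{R} yields a solution of \eqref{P}. A solution exists if every $g_i$ is continuous at $1$.

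\noindent(iv) If random allocation rules are admitted in \eqref{P}, then for every $\chi$ its value equals the value of \eqref{R} for $\chi\equiv-\infty$.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

Thus monotonicity of $X_i^{\min}$, a hypothesis in \citet{BH}, holds up to a null set in every solution of \eqref{P}. Their exclusion of sure winners is not needed, and Section \ref{sec:alloc} shows that it can cost revenue. Part (iv) explains the role of determinism: without it, the restriction $t\in\mathcal T$ has no effect on the seller's value.

\subsection{Proof}\label{sec:proof}

We first bound what any mechanism can collect. Part (i) below sharpens the bound $U_i(\theta)\ge\int_{\lo}^\theta X_i^{\min}$ of \citet{BOP} by using the running maximum.

\begin{proposition}\label{prop:bound}
Let $(x,t)$ be feasible.

\noindent(i) $U_i(\theta)\ge\int_{\lo}^\theta\sup_{z'\le z}X_i^{\min}(z')\,dz\ge u_{X_i^*}(\theta)$, and $T_i(\theta)\le\theta X_i(\theta)-U_i(\theta)$.

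\noindent(ii) If $x$ is deterministic and $t\in\mathcal T$, then $T_i(\theta)\le R_i(\theta,X_i(\theta),U_i(\theta))$ for $\theta<\hi$.
\end{proposition}

\begin{proposition}\label{prop:impl}
Let $x$ be deterministic with every $X_i^{\min}$ nondecreasing. Then the canonical transfers are win-lose dependent, lie in $\mathcal T$, and make the mechanism feasible. They give $U_i=u_{X_i}$ and $T_i(\theta)=R_i(\theta,X_i(\theta),u_{X_i}(\theta))$.
\end{proposition}

These two propositions recover Baik and Hwang's theorem for a fixed rule. They also show why a non-monotone rule must be changed: if the running maximum exceeds $X_i^{\min}$ on a set of positive length, no feasible transfers satisfy their envelope formula. The next result is the main step.

\begin{proposition}[Sorting]\label{prop:sort}
For every measurable $X_i:\Theta\to[0,1]$,
\[
\int R_i(\theta,X_i(\theta),u_{X_i^*}(\theta))\,dP_i(\theta)\le J_i(X_i^*).
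\]
Equality requires $g_i\circ X_i=g_i\circ X_i^*$ a.e.
\end{proposition}

Finally, the sorted probabilities must be produced without lotteries. This is a purification result of the kind proved by \citet{GKRS} and \citet{CHLS}. We include a short proof.

\begin{proposition}\label{prop:pure}
If $X$ is induced by an allocation rule, then $X^*\in\mathcal X$. Every member of $\mathcal X$ is induced, at every type, by a $\{0,1\}$-valued allocation rule.
\end{proposition}

Propositions \ref{prop:bound}--\ref{prop:pure} are proved in Appendix \ref{app:main}. That appendix also records that $\bar\delta$ is upper semicontinuous, nondecreasing in $s$, and nonnegative for $s\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Propositions \ref{prop:impl} and \ref{prop:pure}. For (ii), write $u=u_{X_i^*}$. Proposition \ref{prop:bound} and the monotonicity of $\bar\delta$ give $U_i\ge u$ and
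\[
T_i(\theta)\le R_i(\theta,X_i(\theta),u(\theta))-[U_i(\theta)-u(\theta)]\quad\text{for }\theta<\hi.
\]
Integrate and apply Propositions \ref{prop:sort} and \ref{prop:pure}.

In (iii), only existence remains. Take a maximizing sequence in $\mathcal X$. Along a subsequence, it converges pointwise by Helly's theorem, and the inducing allocation rules converge weak$^*$ in $L^\infty$. So the limit lies in $\mathcal X$. If $g_i$ is continuous, $g_i\circ X_i$ and $u_{X_i}$ also converge pointwise. The minimum in \eqref{eq:R} stays in $[0,\hi]$ and is upper semicontinuous. By Fatou's lemma, the limit is a maximizer.

For (iv), note that $R_i=\theta p-u$ when $\chi\equiv-\infty$. The upper bound follows from Propositions \ref{prop:bound}(i), \ref{prop:sort} and \ref{prop:pure}, none of which assumes determinism. Conversely, take a $\{0,1\}$-valued mechanism $(x,t)$ from (i) for $\chi\equiv-\infty$. Replace $x_i$ by $(1-\epsilon)x_i+\epsilon/n$ and $t_i$ by $(1-\epsilon)t_i$. Each payoff $\pi$ of type $\theta$ becomes $(1-\epsilon)\pi+\epsilon\theta/n$, so feasibility is preserved. The new allocation never equals $0$ or $1$, so the transfers lie in every class $\mathcal T$. Let $\epsilon\to0$.
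\end{proof}

\section{Optimal symmetric mechanisms: no premium and winner-favored transfers}\label{sec:sym}

From now on, bidders share the function $g$ and the law $P$, whose distribution function $F$ has a continuous positive density $f$ on $\Theta$. Let $\psi(\theta):=\theta-(1-F(\theta))/f(\theta)$ be the virtual value of \citet{My}. We call $F$ \emph{regular} if $\psi$ is nondecreasing.

A deterministic mechanism is \emph{symmetric} if $X_1=\dots=X_n$. Rearrangement preserves this property. By Theorem \ref{thm:main}, the best symmetric mechanism therefore maximizes the revenue per bidder $J(X)$ over $\mathcal X^s:=\{X:(X,\dots,X)\in\mathcal X\}$. By the theorem of \citet{Bo}, a nondecreasing $X:\Theta\to[0,1]$ lies in $\mathcal X^s$ if and only if
\begin{equation}\label{eq:border}
\int_\theta^{\hi}X\,dP\le\int_\theta^{\hi}F^{n-1}\,dP\quad\text{for all }\theta.
\end{equation}
Equivalently \citep[see][]{HR},
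\begin{equation}\label{eq:icx}
\E\,\Lambda(X)\le\E\,\Lambda(F^{n-1})\quad\text{for all convex nondecreasing }\Lambda.
\end{equation}
Thus $X(\theta)<1$ for $\theta<\hi$, and the laws of members of $\mathcal X^s$ form a convex set.

Following \citet{BH}, we identify the \emph{first-price} and \emph{all-pay auctions with reserve type $\rho$} with their direct mechanisms. The highest type wins if it is at least $\rho$, and transfers are canonical for $\chi\equiv0$ and $\chi(b)=b$, respectively.

\subsection{No premium transfers}

Let $\chi\equiv0$, and put $r(p):=p/g(p)$ for $p>p_0$. This function is nonincreasing by Lemma \ref{lem:g}. Under the canonical transfers, losers pay nothing. A winner pays $\theta-u_X(\theta)/g(X(\theta))$, or $\theta$ if $g(X(\theta))=0$. Hence
\begin{equation}\label{eq:Jnp}
J(X)=\int\theta X\,dP-\int_{\{X>p_0\}}r(X)\,u_X\,dP\quad\text{for }X\in\mathcal X^s.
\end{equation}
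Let $G(p):=P(X\le p)$, and let $\tau(p):=F^{-1}(G(p))$ be the type at which $X$ rises above $p$. Define $m_X(p):=\tau(p)$ for $p\le p_0$ and, for almost every $p>p_0$,
\[
m_X(p):=\tau(p)-r'(p)\,u_X(\tau(p))-\frac{g'(p)\,\mu(p)}{f(\tau(p))},\qquad\mu(p):=\int_{\{X>p\}}r(X)\,dP.
\]
Without ambiguity, $m_X=\psi\circ\tau$. In general $m_X$ is integrable, as the proof below shows. Set $M_X(p):=\int_0^pm_X$.

\begin{theorem}\label{thm:concave}
Let Assumption C hold and $\chi\equiv0$.

\noindent(i) $J$ has a maximizer on $\mathcal X^s$, and every maximizer $X$ satisfies
\begin{equation}\label{eq:foc}
\E\,M_X(X)\ge\E\,M_X(Z)\quad\text{for all }Z\in\mathcal X^s.
\end{equation}

\noindent(ii) If $f$ is log-concave, then $J$ is a strictly concave function of $G$. The maximizer is then unique a.e., and \eqref{eq:foc} is also sufficient for optimality.
\end{theorem}
\begin{proof}
See Appendix \ref{app:sym}.
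\end{proof}

The proof writes the bidder's share in \eqref{eq:Jnp} as a mixture of Bregman distances between pairs of values of $G$. The priors determine only the weights, and the type distribution determines only the distance. This is why a single condition on $f$ suffices for all sets of priors.

We now solve \eqref{eq:foc} for total variation with $0<\eta<1$. Define $\theta_\eta$ by $F^{n-1}(\theta_\eta)=\eta$. For $\theta>\theta_\eta$, let
\[
h(\theta):=\theta-\frac1{f(\theta)}\int_\theta^{\hi}\frac{F^{n-1}}{F^{n-1}-\eta}\,dP,\qquad
k(\theta):=\min\Big\{z\in\Theta:\int_z^\theta(F^{n-1}-\eta)\,dP\ge0\Big\}.
\]
Put $L(\theta):=k(\theta)$ if $k(\theta)>\lo$, and $L(\theta):=0$ otherwise. Finally, let
\[
\theta_H:=\inf\{\theta>\theta_\eta:h(\theta)\ge L(\theta)\},\qquad\theta_L:=k(\theta_H).
\]

\begin{corollary}\label{cor:tv}
For total variation and log-concave $f$, we have $\theta_L<\theta_\eta<\theta_H<\hi$. The best symmetric no premium mechanism has $X=\eta$ on $[\theta_L,\theta_H]$ and $X=F^{n-1}$ elsewhere. Winners with types up to $\theta_H$ pay their values. Higher types pay as in the first-price auction with reserve type $\theta_H$.
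\end{corollary}
\begin{proof}
See Appendix \ref{app:sym}.
\end{proof}

No type above $\lo$ is excluded. The pooled types win with the largest probability that a pessimistic bidder disregards, so serving them creates no rent for higher types.

\subsection{Winner-favored transfers}

Let $\chi(b)=b$. Then $\bar\delta=0$, so the canonical transfers do not depend on who wins. Fubini's theorem gives
\begin{equation}\label{eq:Jwf}
J(X)=\int[\theta g(X)-u_X]\,dP=\int\psi\,g(X)\,dP.
\end{equation}
Given Theorem \ref{thm:main}, a majorization argument like that of \citet{GMSZ21} applies.

\begin{proposition}\label{prop:apa}
Let $F$ be regular and $g$ convex, as in Example \ref{ex}. The all-pay auction with reserve type $\min\{\theta:\psi(\theta)\ge0\}$ is optimal among symmetric winner-favored mechanisms.
\end{proposition}
\begin{proof}
See Appendix \ref{app:sym}.
\end{proof}

\section{Optimal allocation rules without symmetry}\label{sec:alloc}

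Bidders remain identical, but the seller may now treat them differently. We call the priors \emph{non-degenerate} if $p_0<1$. This excludes only the case in which every uncertain event has worst-case probability zero. Relative entropy is non-degenerate for every $\eta$.

\begin{theorem}\label{thm:fail}
Let the priors be non-degenerate.

\noindent(i) Suppose \eqref{eq:steep} holds, as it does for every $\phi$-divergence and for contamination. Then, for every reserve type, the first-price auction does not solve \eqref{P} in the no premium class, and the all-pay auction does not solve \eqref{P} in the winner-favored class.

\noindent(ii) For a $\phi$-divergence, no first-price auction with $\rho>\lo$ is optimal even among symmetric no premium mechanisms. The same holds for $\rho=\lo$ if $\phi(0)-\phi(z)\le Cz^\gamma$ near $0$ for some $C$ and $\gamma\in(0,1]$, as is the case for relative entropy.

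\noindent(iii) Fix $n$, a $\phi$-divergence and $\eta$. The ratio of the best first-price revenue to the best symmetric no premium revenue has infimum zero over regular distributions on compact intervals.
\end{theorem}
\begin{proof}
See Appendix \ref{app:alloc}.
\end{proof}

Under \eqref{eq:steep}, a small chance of losing is disproportionately costly to a bidder. The seller gains by removing this chance for one bidder's top types and shifting it to the others. Under contamination, this idea leads to the exact optimum. For a cutoff $k\in\Theta$, define
\[
(c,\sigma_k(\theta)):=\begin{cases}\big(1,\ \psi(\theta)+\eta(1-F(k))/f(\theta)\big)&\text{in the no premium class},\\ \big(1-\eta,\ \psi(\theta)\big)&\text{in the winner-favored class}.\end{cases}
\]
The \emph{buy-now rule} gives the object to bidder 1 if $\theta_1\ge k$. Otherwise it gives the object to the bidder with the highest positive score, if any, among $\sigma_k(\theta_1),\psi(\theta_2),\dots,\psi(\theta_n)$.

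\begin{proposition}\label{prop:buynow}
Consider the contamination model with log-concave $f$. In each of the two classes, the value of \eqref{P} is
\begin{equation}\label{eq:buynow}
\max_{k\in\Theta}\Big\{k(1-F(k))+c\,\E\big[\one_{\{\theta_1<k\}}\max\{0,\sigma_k(\theta_1),\psi(\theta_2),\dots,\psi(\theta_n)\}\big]\Big\}.
\end{equation}
Every maximizer satisfies $k<\hi$, and its buy-now rule with canonical transfers solves \eqref{P}.
\end{proposition}
\begin{proof}
See Appendix \ref{app:alloc}.
\end{proof}

This is consistent with Corollary 4 of \citet{BH}, since ruling out sure winners forces $k=\hi$.

\section{Discussion}\label{sec:disc}

\subsection{Related literature}

\paragraph{Auctions with ambiguity.} The model, the notion of win-lose dependence and the averaging step in Proposition \ref{prop:bound}(ii) are due to \citet{BH}, who build on \citet{BOP}. Proposition \ref{prop:impl} adapts their sufficiency argument. Later work by Hwang, Koh and Baik, as summarized by \citet{PWZ}, establishes first-price optimality among efficient mechanisms with a given reserve price. Our comparison class includes every deterministic allocation rule.

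\paragraph{Non-expected utility.} By Lemma \ref{lem:g}, our bidders evaluate bets as if they distorted probabilities. For such bidders, \citet{GMSZ22} find the optimal auction when transfers are unrestricted. It insures bidders fully and allocates randomly among intermediate types. They note that implementable allocations need not be monotone, although their optimum is. The case $\chi\equiv-\infty$ of Theorem \ref{thm:main} is the counterpart of their analysis, and our contribution lies in the restricted classes. The 2020 version of their paper also ranks the first-price auction first among standard auctions. \citet{CGMP} show that lotteries can extract far more than a posted price from a single buyer who weights probabilities, and the same force drives Theorem \ref{thm:fail}(iii). \citet{AZZ} approach full extraction with dynamic winner-pay mechanisms, which our static model excludes.

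\paragraph{Reduced forms and convexity.} \citet{GMSZ21} and \citet{AKS} study revenue that is nonlinear in winning probabilities but separable across types. In that literature, convexity is known to create gains from unequal treatment. Objective \eqref{eq:Jwf} is separable, while \eqref{eq:Jnp} is not. \citet{BOT} use monotone rearrangement in auctions with constrained buyers. The convexity criterion for Bregman distances behind Theorem \ref{thm:concave} is that of \citet{BB}, and the verification in Corollary \ref{cor:tv} follows the method of \citet{DM}.

\subsection{Conclusion}

Win-lose dependent payments remain optimal when the seller also chooses the allocation. The standard rule of selling to the highest bidder above a reserve does not, under either contamination or a non-degenerate $\phi$-divergence.

Several problems remain open. We solve \eqref{R} without symmetry only for contamination. For relative entropy, Theorem \ref{thm:concave} characterizes the symmetric optimum but gives no closed form. We have not studied an ambiguity averse seller, or restrictions that survive lotteries, such as nonnegativity of all payments.

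\appendix

\section{Proofs for Section \ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma \ref{lem:g}]
\citet{CG} prove that a convex risk measure on $L^\infty$ of an atomless probability space is law invariant if conditional expectations never increase it. The functional $-V$ is a convex risk measure, and it has this property by \eqref{eq:dil}. So $g$ is well defined, with $g(0)=0$ and $g(1)=1$.

Take events $E\subset E'$ with probabilities $p<w$. Conditioning $\one_E$ on $\sigma(E')$ gives $(p/w)\one_{E'}$. Conditioning $\one_{E'}$ on $\sigma(E)$ gives $1-\frac{1-w}{1-p}(1-\one_E)$. By \eqref{eq:dil},
\[
g(p)\le\frac pw\,g(w),\qquad 1-g(w)\ge\frac{1-w}{1-p}\,(1-g(p)).
\]
Hence both ratios are nondecreasing, $g(p)\le p$, and $0\le g(w)-g(p)\le(w-p)/(1-p)$.

For the last claim, let $\mathcal E$ be generated by a finite partition on whose cells $\xi$ varies by at most $\epsilon$. As there are no atoms, some event $E$ satisfies $\E[\one_E\mid\mathcal E]=\E[\xi\mid\mathcal E]$. Then $V(\xi)\ge V(\E[\xi\mid\mathcal E])-\epsilon\ge g(\E\xi)-\epsilon$.
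\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:main}

For finite $\chi$, the function $s-y\delta-\chi(s+(1-y)\delta)$ is continuous, nonincreasing in $\delta$, and nondecreasing in $s$. The last property uses the Lipschitz bound. Hence, for real $\delta$,
\begin{equation}\label{eq:gap}
\delta\le\bar\delta(y,s)\iff s-y\delta\ge\chi(s+(1-y)\delta),
\end{equation}
and $\bar\delta$ is upper semicontinuous and nondecreasing in $s$. If $s\ge0$, then $\chi(s)\le s$, so $\bar\delta(y,s)\ge0$. Taking $\delta=\theta$ in \eqref{eq:gap} gives
\begin{equation}\label{eq:insure}
\theta\le\bar\delta(y,\theta y-u)\iff-u\ge\chi(\theta-u),
\end{equation}
a condition that does not involve $y$. All these facts are trivial for $\chi\equiv-\infty$.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
(i) Since $V$ is superadditive and positively homogeneous, incentive compatibility gives
\begin{equation}\label{eq:ic}
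U(\theta)\ge U(z)+(\theta-z)X^{\min}(z)\quad\text{for }z\le\theta.
\end{equation}
For finite $S\subset\Theta$, let $Y_S(z):=\max\{X^{\min}(z'):z'\in S,\ z'\le z\}$, with $\max\emptyset=0$. On each step where it is positive, $Y_S$ equals the value of $X^{\min}$ at the left end of that step. Applying \eqref{eq:ic} along these steps and using $U\ge0$ gives $U(\theta)\ge\int_{\lo}^\theta Y_S$.

Let $Y(z):=\sup_{z'\le z}X^{\min}(z')$. Choose increasing finite sets such that $Y_S\uparrow Y$ at every rational point, and hence at every interior continuity point of $Y$. Monotone convergence gives $U(\theta)\ge\int_{\lo}^\theta Y$.

If $z<\theta$, then $P(X<X^*(z))\le F(z)<F(\theta)$. So some $z'\le\theta$ has $X(z')\ge X^*(z)$, and Lemma \ref{lem:g} gives $Y(\theta)\ge g(X^*(z))$. Thus $Y\ge g\circ X^*$ outside a countable set, which proves the second inequality. The bound on $T$ holds because $P_{-i}\in\Delta$.

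(ii) Fix $\theta<\hi$, and put $p=X(\theta)$, $y=g(p)$ and $s=\theta y-U(\theta)$. Part (i) gives $T(\theta)\le s+(p-y)\theta$. This suffices if $p\in\{0,1\}$, since then $p=y$.

Otherwise let $t^w$ and $t^l$ be the mean payments conditional on winning and on losing. Some winning state has payment at least $t^w$, and some losing state has payment at most $t^l$. Hence $t^l\ge\chi(t^w)$. With $\delta:=t^w-t^l$ and $\tilde s:=t^l+y\delta$, this says $\delta\le\bar\delta(y,\tilde s)$. By \eqref{eq:dil} and \eqref{eq:bet}, $U(\theta)\le y(\theta-\delta)-t^l$, that is, $\tilde s\le s$. Therefore
\[
T(\theta)=\tilde s+(p-y)\delta\le s+(p-y)\bar\delta(y,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impl}]
Use the notation of \eqref{eq:can} and write $u=u_X$. Since $y(\cdot)$ is nondecreasing, $u$ is convex and $s\ge0$. So $0\le\delta\le\theta$, and the transfers are bounded, measurable and win-lose dependent. They lie in $\mathcal T$ by \eqref{eq:gap}. By \eqref{eq:bet}, type $\theta$ reporting $z$ obtains at most
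\[
y(z)(\theta-\delta(z))-t^l(z)=u(z)+y(z)(\theta-z)\le u(\theta).
\]
Reporting $\theta$ gives exactly $u(\theta)\ge0$, because $\delta(\theta)\le\theta$. Finally, $T=s+(X-y)\delta$, which is \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sort}]
Write $u=u_{X^*}$. Both $u(z)$ and $z-u(z)$ are continuous and nondecreasing. So
\[
I:=\{z\in\Theta:-u(z)\ge\chi(z-u(z))\}
\]
is an interval $[\lo,k]$ or is empty, in which case we set $k=\lo$. Define
\[
A(z):=\int_{\lo}^z[X^*(z')-g(X^*(z'))]\,dz',\qquad a(z):=A(\min\{z,k\}).
\]

\emph{Step 1.} Fix $\theta$, and let $p=X^*(\theta)$ and $y=g(p)$. We claim that $\theta$ maximizes
\[
\Psi_p(z):=R(z,p,u(z))-a(z).
\]
Put $s(z):=yz-u(z)$ and
\[
\Phi_1(z):=pz-u(z),\qquad\Phi_2(z):=s(z)+(p-y)\bar\delta(y,s(z)).
\]
Then $R(z,p,u(z))=\min\{\Phi_1(z),\Phi_2(z)\}$. By \eqref{eq:insure}, the minimum is $\Phi_1$ on $I$ and $\Phi_2$ off $I$.

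The Lipschitz functions $\Phi_1-A$ and $s$ have derivatives $p-X^*$ and $y-g\circ X^*$. Both functions are therefore nondecreasing to the left of $\theta$ and nonincreasing to its right. So is $\Phi_2$, which is a nondecreasing function of $s$. This gives $\Psi_p(z)\le\Psi_p(\theta)$ when $z$ and $\theta$ are both in $I$ or both outside $I$.

If $z\in I$ and $\theta\notin I$, then
\[
\Psi_p(z)\le\Psi_p(k)\le\Phi_2(k)-A(k)\le\Phi_2(\theta)-A(k)=\Psi_p(\theta).
\]
If $\theta\in I$ and $z\notin I$, then $\Phi_2(z)\le\Phi_2(z')\le\Phi_1(z')$ for $z'\in(k,z]$. Letting $z'\downarrow k$ gives $\Psi_p(z)\le\Psi_p(k)\le\Psi_p(\theta)$. This proves the claim.

\emph{Step 2.} Suppose that $z\ne k$ is a continuity point of $g\circ X^*$ and that $g(X^*(z))\ne y$. A small move from $z$ toward $\theta$ neither enters nor leaves $I$, and strictly increases both $\Phi_1-A$ and $s$. It thus strictly increases $\Psi_p$, unless $\Psi_p(z)=-\infty$. Since $\Psi_p(\theta)$ is finite, $\Psi_p(z)<\Psi_p(\theta)$ in either case.

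\emph{Step 3.} For $p$ in the range of $X^*$, let $b(p):=\max_z\Psi_p(z)$. By Step 1, $b(p)=\Psi_p(\zeta(p))$ for any right inverse $\zeta$ of $X^*$. Such a $\zeta$ is increasing, so $b$ is Borel. It is bounded because $0\le R(\theta,X^*(\theta),u(\theta))\le\hi$. As $X$ and $X^*$ have the same law, $X$ lies in the range of $X^*$ a.e., and
\[
\int R(z,X(z),u(z))\,dP\le\int[a+b(X)]\,dP=\int[a+b(X^*)]\,dP=J(X^*).
\]
Equality requires that a.e.\ $z$ maximize $\Psi_{X(z)}$. By Step 2, this forces $g\circ X=g\circ X^*$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
Let $x$ induce $X$. Let $\hat x(p_1,\dots,p_n)$ be the conditional expectation of $x$ given $X_j(\theta_j)=p_j$ for all $j$. By independence, integrating $\hat x_i$ over $p_{-i}$ gives $\E[x_i\mid X_i=p_i]=p_i$. So the rule $\hat x(X_1^*(\theta_1),\dots,X_n^*(\theta_n))$ induces $X^*$ a.e.

Now let $X\in\mathcal X$. Pass to quantiles, so that types are uniform on $[0,1]^n$, and put $x_0:=1-\sum_ix_i$. The rules inducing $X$ a.e.\ form a nonempty, convex, weak$^*$ compact set. Let $x$ be an extreme point. If $x$ is not a.e.\ $\{0,1\}$-valued, there are distinct $j,j'\in\{0,\dots,n\}$, an $\epsilon>0$, and a set $E$ of positive measure on which $x_j,x_{j'}\ge\epsilon$.

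Let $e_1,e_2$ be the first two unit vectors. By continuity of translations in $L^1$, for small $\lambda>0$ there is a set $S$ of positive measure and diameter below $\lambda$ such that $S$, $S+\lambda e_1$, $S+\lambda e_2$ and $S+\lambda e_1+\lambda e_2$ all lie in $E$. The nonzero function
\[
\xi:=\one_S-\one_{S+\lambda e_1}-\one_{S+\lambda e_2}+\one_{S+\lambda e_1+\lambda e_2}
\]
has mean zero conditional on any one coordinate. Adding $\pm\epsilon\xi$ to $x_j$ and subtracting it from $x_{j'}$ contradicts extremality.

Take a $\{0,1\}$-valued Borel version of $x$, and let $N_i$ be the null set of quantiles at which it fails to induce $X_i$. If only bidder $i$'s quantile lies in her null set, let her win when a fixed competitor's quantile is at most her prescribed winning probability, and otherwise withhold the object. If several quantiles lie in their null sets, withhold it. The resulting rule induces $X$ at every type.
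\end{proof}

\section{Proofs for Section \ref{sec:sym}}\label{app:sym}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Existence follows as in Theorem \ref{thm:main}(iii). Continuity of $g$ at $1$ is not needed, because the limit satisfies $X<1$ below $\hi$.

\emph{Step 1: a formula for $J$.} Let $q:=F^{-1}$ and
\[
H(a,b):=\int_a^b[q(v)-q(a)]\,dv,\qquad0\le a\le b\le1.
\]
Let $\nu$ be the nonnegative measure on $(p_0,1]$ with density $-r'$ and an atom $r(1-)$ at $1$. If $p_0=1$, let $\nu=0$. Then $\nu([p,1])=r(p)$ for $p_0<p<1$. Tonelli's theorem gives $u_X(\theta)=\int_0^1(\theta-\tau(w))^+g'(w)\,dw$. Substituting both identities in \eqref{eq:Jnp} yields
\begin{equation}\label{eq:breg}
J=\int_0^1\!\int_{G(p)}^1q(v)\,dv\,dp-\iint_{w<p}H(G(w),G(p))\,g'(w)\,dw\,d\nu(p).
\end{equation}

\emph{Step 2: the derivative.} We have $H_a=-(b-a)q'(a)$ and $H_b=q(b)-q(a)$. Both are bounded in absolute value by a constant times $b-a$. Moreover,
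\[
\iint_{w<p}[G(p)-G(w)]\,g'(w)\,dw\,d\nu(p)=\int_{\{X>p_0\}}g(X)r(X)\,dP\le1.
\]
The same bound holds for the distribution function $\tilde G$ of any $Z\in\mathcal X^s$. By dominated convergence, we may differentiate \eqref{eq:breg} under the integrals along the segment from $G$ to $\tilde G$. We have
\[
\int_0^pH_b(G(w),G(p))\,g'(w)\,dw=u_X(\tau(p)),\qquad\int_{(w,1]}H_a(G(w),G(p))\,d\nu(p)=-\frac{\mu(w)}{f(\tau(w))}
\]
for $p,w>p_0$. The bounds above then show that $m_X$ is integrable. Since $G(1)=\tilde G(1)$, the derivative at $G$ is
\[
\int_0^1[G(p)-\tilde G(p)]\,m_X(p)\,dp=\E\,M_X(Z)-\E\,M_X(X).
\]
The segment is feasible by \eqref{eq:icx}, so (i) follows.

\emph{Step 3: concavity.} The first term of \eqref{eq:breg} is strictly concave in $G$, because $q$ is strictly increasing. It remains to show that $H$ is convex. Let $\ell:=1/q'=f\circ q$. Its derivative is $(\log f)'\circ q$ almost everywhere, so $\ell$ is concave. If $\ell$ is smooth, then
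\[
H_{aa}=\frac{\ell(a)+(b-a)\ell'(a)}{\ell(a)^2}\ge\frac{\ell(b)}{\ell(a)^2},\qquad H_{bb}=\frac1{\ell(b)},\qquad H_{ab}=-\frac1{\ell(a)}.
\]
The Hessian is therefore positive semidefinite. In general, approximate $\ell$ uniformly by its Bernstein polynomials, which are positive and concave. The corresponding functions $H$ converge pointwise, so the limit is convex. Strict concavity and Step 2 give (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
The function $h$ is continuous, tends to $-\infty$ as $\theta\downarrow\theta_\eta$, and has $h(\hi)=\hi$. The function $k$ is continuous and nonincreasing, with $k<\theta_\eta$. So $\theta_L<\theta_\eta<\theta_H<\hi$. Since $L$ is nonincreasing and right-continuous, $\lambda:=h(\theta_H)$ lies in $[L(\theta_H),L(\theta_H-)]$. Consequently,
\begin{equation}\label{eq:cs}
0\le\lambda\le\theta_L,\qquad\lambda=\theta_L\ \text{ if }\theta_L>\lo,\qquad\lambda\int_{\theta_L}^{\theta_H}(F^{n-1}-\eta)\,dP=0.
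\end{equation}
For the last equality, note that a positive integral makes $L$ vanish near $\theta_H$. The proposed $X$ is nondecreasing, and it satisfies \eqref{eq:border} by the definition of $k$.

Write $p_L=F^{n-1}(\theta_L)$ and $p_H=F^{n-1}(\theta_H)$. On $(0,\eta)$, $m_X=\tau$ is nondecreasing, and it equals $\theta_L$ on $(p_L,\eta)$. On $(\eta,p_H)$, $m_X=\lambda$. For $\theta\ge\theta_H$, put $p=F^{n-1}(\theta)$, $y=p-\eta$ and $u=u_X(\theta)$. Then
\[
m_X(p)=\Big(\theta+\frac{\eta u}{y^2}\Big)-\int_0^{\hi-\theta}r(F^{n-1}(\theta+z))\,\frac{f(\theta+z)}{f(\theta)}\,dz,
\]
which equals $\lambda$ at $\theta_H$. We show that it is nondecreasing in $\theta$. The integral is nonincreasing, because $r$ is nonincreasing and $f$ is log-concave. Log-concavity also makes $p'/p=(n-1)f/F$ nonincreasing, where primes now denote derivatives in the type. Hence
\[
u\le\frac p{p'}\int_{\theta_H}^\theta y(z)\frac{p'(z)}{p(z)}\,dz\le\frac p{p'}\cdot\frac{y^2}{2\eta},
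\qquad\text{so}\qquad
\Big(\theta+\frac{\eta u}{y^2}\Big)'=\frac py-\frac{2\eta up'}{y^3}\ge0.
\]

Define $\Lambda=M_X$ on $[\eta,1]$, and extend it to $[0,\eta]$ with derivative $\min\{m_X,\lambda\}$. Then $\Lambda$ is convex and nondecreasing, $\Lambda\ge M_X$, and $\Lambda$ has slope $\lambda$ on $[p_L,p_H]$. If $\theta_L>\lo$ then $\Lambda=M_X$, and otherwise $X\ge\eta$. In both cases $\Lambda(X)=M_X(X)$. By \eqref{eq:icx} and \eqref{eq:cs}, every $Z\in\mathcal X^s$ satisfies
\[
\E\,M_X(Z)\le\E\,\Lambda(Z)\le\E\,\Lambda(F^{n-1})=\E\,\Lambda(X)=\E\,M_X(X).
\]
Theorem \ref{thm:concave} gives optimality, and the stated payments are the canonical ones.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apa}]
Fix $\theta$ and put $y=g(F^{n-1}(\theta))$. Applying \eqref{eq:icx} to $(g-y)^+$ gives, for $X\in\mathcal X^s$,
\[
\int_\theta^{\hi}g(X)\,dP\le y(1-F(\theta))+\E\,(g(X)-y)^+\le\int_\theta^{\hi}g(F^{n-1})\,dP.
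\]
The function $\psi^+$ is a nonnegative mixture of indicators of upper intervals. So $J(X)\le\int\psi^+g(X)\,dP\le\int\psi^+g(F^{n-1})\,dP$, and the stated auction attains this bound.
\end{proof}

\section{Proofs for Section \ref{sec:alloc}}\label{app:alloc}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
The reserve type $\hi$ yields no revenue, so assume $\rho<\hi$.

(i) For $p>p_0$ and $u\ge0$, both classes have $R=\theta p-u-D\,c(p)$. Here $(c(p),D)=(r(p)-1,u)$ in the no premium class, and $(c(p),D)=(p-g(p),\theta)$ in the winner-favored class. Let $\bar D$ be the value of $D$ at $\hi$ in the given auction. It is positive because $p_0<1$.

Index types by $s=-\log F(\theta)$, and put
\[
N:=n-1,\qquad\omega(s):=1-g(e^{-s}),\qquad\kappa(s):=c(e^{-s}),\qquad A(\epsilon):=\epsilon^{-2}\int_0^\epsilon\kappa(s)\,ds.
\]
By Lemma \ref{lem:g}, $\omega$ is nondecreasing and $\omega(s)/s$ is nonincreasing. By \eqref{eq:steep}, $\omega(s)/s\to\infty$ as $s\downarrow0$. Hence $\omega/2\le\kappa\le C\omega$ near $0$ for some constant $C$. It follows that $A(\epsilon)$ is within constant factors of $\omega(\epsilon)/\epsilon$, so $A(\epsilon)\to\infty$ as $\epsilon\downarrow0$.

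For small $\epsilon$, modify the auction so that bidder 1 wins whenever $s_1\le\epsilon$, and use the canonical transfers. Types with $s>\epsilon$ are unaffected. For $s\le\epsilon$, the winning probability $e^{-Ns}$ becomes $1$ for bidder 1 and $e^{-\epsilon-(N-1)s}$ for the others. The new profile lies in $\mathcal X$.

Total surplus changes by $O(\epsilon^3)$, since the object moves with probability $O(\epsilon^2)$ between types that differ by $O(\epsilon)$. On the affected range, $u$ changes by $O(\epsilon\,\omega(N\epsilon))=O(\epsilon\,\omega(\epsilon))$. On that range we also have $D=\bar D+O(\epsilon)$ in both mechanisms, and $dP=(1+O(\epsilon))\,ds$. As $c(1)=0$, revenue rises by $\bar DB(\epsilon)+O(\epsilon^3A(\epsilon))$, where
\begin{align*}
B(\epsilon)&:=(N+1)\int_0^\epsilon\kappa(Ns)\,ds-N\int_0^\epsilon\kappa(\epsilon+(N-1)s)\,ds\\
&=\begin{cases}-\epsilon^3A'(\epsilon)&\text{if }N=1,\\[2pt] \frac N{N-1}\,\epsilon^2\,[A(\epsilon)-A(N\epsilon)]&\text{if }N\ge2.\end{cases}
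\end{align*}
Suppose that the auction is optimal. Then $B(\epsilon)\le C'\epsilon^3A(\epsilon)$ for some $C'>0$ and all small $\epsilon$. If $N=1$, this says $(\log A)'\ge-C'$, so $A$ is bounded near $0$. If $N\ge2$, it gives $(1-C'\epsilon)A(\epsilon)\le A(N\epsilon)$. Then $A$ is bounded along $\epsilon_j=\epsilon_0N^{-j}$ for small $\epsilon_0$, because $\prod_j(1-C'\epsilon_j)>0$. Both conclusions contradict $A\to\infty$.

(ii) Let $\rho>\lo$. Give the excluded types the winning probability $\min\{p_0,F(\rho)^{n-1}/n\}$, which is positive. This respects monotonicity and \eqref{eq:border}, and leaves $u_X$ unchanged. By \eqref{eq:Jnp}, revenue strictly rises.

Now suppose that $X=F^{n-1}$ is optimal. Average $X$ over the union of two short intervals of equal probability, and rearrange. By Jensen's inequality, the result satisfies \eqref{eq:icx}. Shrinking the intervals in \eqref{eq:foc} shows that the continuous function $M_X$ is midpoint convex, hence convex. Its left derivative at $p_0$ is $\theta_0:=\tau(p_0)$. So $\int_{p_0}^pm_X\ge\theta_0\epsilon$ for $p=p_0+\epsilon$. Tonelli's theorem and the continuity of $f$ give, as $\epsilon\downarrow0$,
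\begin{align*}
-\int_{p_0}^pr'(w)\,u_X(\tau(w))\,dw&=\int_{\theta_0}^{\tau(p)}X(\theta)\,d\theta-r(p)\,u_X(\tau(p)),\\
\int_{p_0}^p\frac{g'(w)\mu(w)}{f(\tau(w))}\,dw&\ge(1-o(1))\int_{\theta_0}^{\tau(p)}X(\theta)\,d\theta.
\end{align*}
In the second line we kept only the types below $\tau(p)$ in $\mu(w)$. Near $p_0$, $\tau$ has a continuous positive derivative. Therefore
\[
\theta_0\epsilon\le\int_{p_0}^pm_X\le\theta_0\epsilon+o(\epsilon)-r(p)\,u_X(\tau(p)).
\]
With $\Gamma(\epsilon):=\int_{p_0}^{p_0+\epsilon}g$, this implies $\Gamma/\Gamma'=o(\epsilon)$. Integrating $(\log\Gamma)'$ gives $\Gamma(\epsilon)=O(\epsilon^j)$ for every $j$.

On the other hand, $d(\cdot,0)$ is convex, tends to $0$ at $0$, and equals $\eta$ at $p_0$. Also $\phi$ is Lipschitz near $1/(1-p_0)$. So for small $\epsilon$ and some constant $C'$,
\[
\eta\epsilon/p_0\le d(p,0)-d(p,g(p))\le C'g(p)^\gamma.
\]
Thus $\Gamma(\epsilon)$ is at least a positive multiple of $\epsilon^{1+1/\gamma}$, a contradiction.

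(iii) Let $F^{-1}(v)=1/(1+\epsilon-v)$. Then $\psi(\theta)=\epsilon\theta^2$, so $F$ is regular and $\psi>0$. Put $\bar p=\min\{p_0,1/n\}$. The constant function $X=\bar p$ lies in $\mathcal X^s$ and gives $J=\bar p\log(1+1/\epsilon)$, which diverges as $\epsilon\to0$.

Fix $v_1<1$ with $y_1:=g(v_1^{n-1})>0$. In any first-price auction, types with $F(\theta)\le v_1$ pay at most $1/(1-v_1)$. Higher types pay at most $[\theta g(X)-u_X]/y_1$ in expectation. The bracket is nonnegative for all types, and its integral is $\int\psi\,g(X)\,dP\le\int\psi\,dP=\lo\le1$. Revenue per bidder is therefore at most $1/(1-v_1)+1/y_1$, which does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:buynow}]
Let $X\in\mathcal X$. By independence, at most one bidder has $X_i=1$ with positive probability. Label the bidders so that $X_j<1$ below $\hi$ for $j\ge2$. Choose $k$ so that $X_1<1$ below $k$ and $X_1=1$ above $k$. For $j\ge2$, both classes give $J(X_j)=c\int\psi X_j\,dP$.

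In both classes, bidder 1's types above $k$ pay $k-(1-\eta)\int_{\lo}^kX_1(z)\,dz$. A type $\theta<k$ pays $c\,[\theta X_1(\theta)-\int_{\lo}^\theta X_1(z)\,dz]$ in expectation. By Fubini's theorem,
\[
J(X_1)=k(1-F(k))+c\int_{\lo}^k\sigma_kX_1\,dP.
\]
The other bidders win with probability zero when $\theta_1>k$. So revenue is at most the expression maximized in \eqref{eq:buynow}, which is continuous in $k$.

Log-concavity makes $(1-F)/f$ nonincreasing on $\Theta$, and $(F(k)-F)/f$ nonincreasing on $[\lo,k]$. In the no premium class,
\[
\sigma_k(\theta)=\theta-\frac{(1-\eta)(1-F(\theta))+\eta(F(k)-F(\theta))}{f(\theta)}.
\]
Thus all scores are strictly increasing, and the buy-now rule induces a member of $\mathcal X$. Every score is at most the type, and $\psi(\hi)=\hi$. So the only sure winners below $\hi$ are bidder 1's types from $k$ upward. The formulas above therefore apply to the buy-now rule, and it attains the bound. Theorem \ref{thm:main} gives the value and optimality. If $k=\hi$ were a maximizer, a standard auction would solve \eqref{P}, contrary to Theorem \ref{thm:fail}(i).
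\end{proof}

\end{document}
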